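\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Car}{Car}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Branched Covers and Doubling Bernstein Type Inequalities]
{Branched Covers and Doubling Bernstein Type Inequalities on Analytic Subsets of $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

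\begin{abstract}
We give a short proof of the doubling inequalities of Goldstein, Schlag and Voda for an analytic function restricted to a possibly singular analytic curve in $\C^2$, and of their Cartan estimate for maps. The two functions involved are treated as a single branched cover, whose number of sheets is bounded by integration by parts. The rest follows from Schwarz' lemma and Jensen's formula. The resulting bounds are stronger than the original ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A doubling Bernstein inequality bounds the supremum of a function on a ball by its supremum on a smaller concentric ball. Fefferman and Narasimhan \cite{FN93,FN94} proved such inequalities for polynomials on algebraic varieties, away from the singular set. Roytwarf and Yomdin \cite{RY97} obtained bounds on algebraic curves that do not deteriorate near that set. Restrictions to graphs of analytic functions were treated by Coman and Poletsky \cite{CP07} and by Brudnyi \cite{Bru08}. Motivated by the spectral theory of quasi-periodic Schr\"odinger operators, Goldstein, Schlag and Voda \cite{GSV16} considered an analytic function $f_1$ of two variables on the zero set of a second one, $f_2$. Their estimates hold at singular points as well.

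The proof in \cite{GSV16}, the only one we know of, uses Cartan's estimate in one and several variables, a choice of regular directions, a quantitative Weierstrass preparation theorem, resultants, and Puiseux expansions. Here we prove the same theorems, with better bounds, without these tools. The main difference is that we do not project the curve onto a coordinate axis. Where the map $F=(f_1,f_2)$ is small it is itself a branched cover, and its number of sheets controls everything.

We keep the notation of \cite{GSV16}. Thus $B(v,R)\subset\C^2$ is an open Euclidean ball and $\cD(z,R)\subset\C$ is an open disk. The letter $C$ stands for absolute constants.

\begin{defi}
(1) A subset of $\C^2$ belongs to $\Car_{2,0}(H,K)$ if it can be covered by at most $K$ balls of radius $e^{-H}$.

(2) For $f$ analytic on $B(v_0,R)$, $\cS\subset\C^2$ and $0<\mu<1$, put
\begin{gather*}
M_f(\cS,v_0,R)=\sup_{\cS\cap B(v_0,R)}\log|f|,\\
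B_f(\mu;\cS,v_0,R)=M_f(\cS,v_0,R)-M_f(\cS,v_0,\mu R).
\end{gather*}
The second quantity is the \emph{Bernstein exponent}; it is taken to be $0$ if $f\equiv0$. We omit $\cS$ when $\cS=\C^2$, and use the same symbols for functions on disks.

(3) For $f$ analytic on $B(0,1)$, let $B_f(\mu)$ be the supremum of $B_f(\mu;v_0,R)$ over $v_0\in B(0,1/4)$ and $0<R\le1/4$.
\end{defi}

Let $f_1$ and $f_2\not\equiv0$ be analytic on $B(0,1)$, with $|f_1|,|f_2|\le1$. Set $F=(f_1,f_2)$,
\[
\cZ=\{v\in B(0,1):f_2(v)=0\},\qquad \cN_F(\delta)=\{v\in B(0,1):|F(v)|<\delta\},
\]
and $B_0=\max_iB_{f_i}(1/4)$. The Riemann surface of regular points of $\cZ$ is denoted by $\reg\cZ$. The \emph{transversality condition} of \cite{GSV16} is
\begin{equation}\label{eq:trans}
\cN_F(e^{-H_0})\cap B(0,1/2)\in\Car_{2,0}(H_1,K_1),
\end{equation}
where $H_0\gg H_1\gg B_0$ and $\log K_1\ll H_1$. We take $B_0\ge1$, as is implicit in \cite{GSV16}. This is automatic if $\cZ$ meets $B(0,1/4)$, since Schwarz' lemma then gives $B_0\ge\log4$. Of the relations between the parameters, our proofs use only
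\begin{equation}\label{eq:param}
H_0\ge1,\qquad H_1\ge16,\qquad \log K_1\le H_1/2 .
\end{equation}

\begin{mainthm}\label{thm:A}
Under the transversality condition the following hold.
\begin{enumerate}
\item If $v_0\in\cZ\cap B(0,1/8)$ and $0<R\le1/4$, then
\[
B_{f_1}(1/4;\cZ,v_0,R)\le H_0+C\,\frac{B_0H_0}{H_1}\,\log R^{-1}.
\]
\item The surface $\reg\cZ$ has an atlas of charts $\phi:\cD(0,1)\to\reg\cZ$, depending only on $\cZ$, such that
\[
B_{f_1\circ\phi}(1/4;z_0,R)\le CB_0H_0
\]
whenever the range of $\phi$ meets $B(0,1/8)$ and $\cD(z_0,R)\subset\cD(0,1)$.
\end{enumerate}
\end{mainthm}

\begin{remark}
This contains Theorem A of \cite{GSV16}, where the two bounds are
\[
C\max(\log R^{-1},C_0)B_0^2H_0\quad\text{and}\quad C(f_2)C_0B_0^2H_0,\qquad C_0=\log(K_1B_0^2H_0^2).
\]
Example 7.2 of that paper shows that the factor $\log R^{-1}$ cannot be removed.
\end{remark}

For polynomials no transversality is needed. The next statement is Theorem~B of \cite{GSV16} with an explicit constant in place of $C(f_2)$. Estimates of this kind go back to \cite{RY97}.

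\begin{mainthm}\label{thm:B}
If $f_1,f_2$ are polynomials, then every chart $\phi$ of the same atlas satisfies
\[
B_{f_1\circ\phi}(1/4;z_0,R)\le7\deg f_1\deg f_2\qquad\text{for all }\cD(z_0,R)\subset\cD(0,1).
\]
\end{mainthm}

The third result is the Cartan estimate for maps.

\begin{mainthm}\label{thm:C}
Under the transversality condition, for every $H\ge0$,
\[
\cN_F\Bigl(\exp\Bigl(-H_0-CH\frac{B_0H_0}{H_1}\Bigr)\Bigr)\cap B(0,1/4)\in\Car_{2,0}(H,K),\qquad K\le CB_0H_0 .
\]
\end{mainthm}

Since $H_1\gg B_0$, for $H\ge2$ this covers $\cN_F(\exp(-HH_0))\cap B(0,1/4)$. It therefore contains Theorem C of \cite{GSV16}, which covers the smaller set $\cN_F(\exp(-HB_0^2H_0))\cap B(0,1/4)$ by $CK_1B_0^2H_0^2$ balls.

The proof has four steps. (a) Inside a sphere that avoids the balls in \eqref{eq:trans}, $F$ is a branched cover of $B(0,e^{-H_0})$, with $m$ sheets say. (b) Integration by parts bounds $m$. (c) Schwarz' lemma bounds $|F|$ from below by a product of $m$ distances. This gives Theorem~\ref{thm:C} and Theorem~\ref{thm:A}(1). (d) On $\cZ$ the function $f_1$ takes each small value at most $m$ times, and Jensen's formula turns this into Theorem~\ref{thm:A}(2).

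Each step has classical antecedents. The choice of a sphere avoiding a Cartan set appears in \cite[Lem.~7.1]{GSV16}. Step (b) is the argument of Chern, Levine and Nirenberg \cite{CLN69}, with a logarithmic weight. A related count of zeros, by Taylor approximation and the theorems of Rouch\'e and B\'ezout, is given in \cite[\S1.4]{BPPSS}; it corresponds to the weaker bound $m\le CH_0^2$. Step (c) is a quantitative form of the characteristic polynomial method, by which one proves that the \L ojasiewicz exponent of a finite map is at most its multiplicity; see P\l oski \cite{Plo88,Plo11}. In step (d), the fact that valency controls Bernstein exponents is known \cite{RY97,Bru08}, and the averaging we use is H.~Cartan's identity from Nevanlinna theory \cite[Ch.~1]{Hay64}. No result of \cite{GSV16} is used.

It is asked in \cite{GSV16} whether the Cartan estimate for maps extends to higher dimensions. Remark~\ref{rem:dim} lists the changes needed for this.

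\section{Branched Covers}\label{sec:cover}

In Sections \ref{sec:cover}--\ref{sec:lower} we assume \eqref{eq:trans} and \eqref{eq:param}, and we write
\[
\epsilon=e^{-H_0},\qquad V=B(0,\epsilon).
\]

\begin{defi}
Let $p\in B(0,1/4)$. A radius $0<r\le1/10$ is \emph{admissible} at $p$ if $|F(v)|\ge\epsilon$ whenever $|v-p|=r$.
\end{defi}

\begin{lemma}\label{lem:adm}
If $p\in B(0,1/4)$ and $3e^{-H_1/2}\le\rho\le1/20$, then some $r\in[\rho,2\rho]$ is admissible at $p$.
\end{lemma}

\begin{proof}
The spheres in question lie in $B(0,1/2)$. Each ball in \eqref{eq:trans} meets the sphere $|v-p|=r$ only for $r$ in an interval of length $2e^{-H_1}$. These intervals have total length at most $2K_1e^{-H_1}<\rho$.
\end{proof}

We need the following textbook fact, which is purely qualitative.

\begin{theorem}[{\cite[\S15.1]{Rud80}}]\label{thm:proper}
Let $G:\Omega\to\Omega'$ be a proper analytic map between domains in $\C^n$. Then $G$ is open and onto, and its critical values form a nowhere dense analytic subset $E$ of $\Omega'$. There is an integer $m$ such that each point of $\Omega'\setminus E$ has exactly $m$ preimages and each point of $E$ has at most $m$.
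\end{theorem}

Let $r$ be admissible at $p$ and put
\[
U=\{v\in B(p,r):|F(v)|<\epsilon\}.
\]
The preimage in $\overline{B(p,r)}$ of a compact subset of $V$ is compact and misses the boundary sphere. Hence $F:U\to V$ is proper. By Theorem~\ref{thm:proper} each component of $U$ meets the compact set $U\cap F^{-1}(0)$, so there are finitely many components. Summing over them, we get an integer $m=m(p,r)\ge0$ and a nowhere dense analytic set $E\subset V$ such that
\begin{enumerate}
\item[(i)] $F:U\to V$ is open, and is an unbranched $m$-sheeted cover over $V\setminus E$;
\item[(ii)] every point of $V$ has at most $m$ preimages in $B(p,r)$.
\end{enumerate}
Here $m=0$ if $U$ is empty.

\section{Bernstein Exponent and Number of Sheets}

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$, and let $dA$ be area measure on $\C$.

\begin{prop}\label{prop:sheets}
If $r$ is admissible at $p$, then $m(p,r)\log r^{-1}\le CB_0H_0$.
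\end{prop}

\begin{proof}
The functions $u_i=\log(1+|f_i|^2/\epsilon^2)$ are smooth and plurisubharmonic, and $0\le u_i\le3H_0$. We have $dd^cu_i=f_i^*\sigma$, where
\[
\sigma=\frac{\epsilon^2\,dA(\zeta)}{\pi(\epsilon^2+|\zeta|^2)^2}.
\]
The disk $\cD(0,\epsilon/\sqrt2)$ has $\sigma$-measure $1/3$, and its Cartesian square lies in $V$. So by (i) and a change of variables,
\begin{equation}\label{eq:mass}
\int_Udd^cu_1\wedge dd^cu_2=m\,(\sigma\times\sigma)(V)\ge m/9 .
\end{equation}

Let $\eta$ be a fixed smooth function of $v-p$, with $0\le\eta\le1$, equal to $1$ on $B(p,1/10)$ and supported in $B(p,1/9)$. Put
\[
\chi(v)=-\eta(v)\log(r^2+|v-p|^2).
\]
Then $\chi\ge0$ everywhere and $\chi\ge\log r^{-1}$ on $B(p,r)$. Moreover $dd^c\chi\le C\,dd^c|v|^2$. Indeed, $-\chi$ is plurisubharmonic on $B(p,1/10)$, and outside this ball the second derivatives of $\chi$ are bounded independently of $r$. Now use \eqref{eq:mass}, Stokes' theorem, and the inequalities $0\le u_1\le3H_0$ and $dd^cu_2\ge0$:
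\begin{equation}\label{eq:parts}
\frac m9\log r^{-1}\le\int\chi\,dd^cu_1\wedge dd^cu_2=\int u_1\,dd^c\chi\wedge dd^cu_2\le CH_0\int_{B(p,1/9)}\Delta u_2 .
\end{equation}

It remains to bound the last integral by $CB_0$. The function $u=\sup_{B(p,1/4)}u_2-u_2$ is superharmonic and nonnegative on $B(p,1/4)$. By the definition of $B_0$ there is a point $q$ with $|q-p|\le1/16$ and $\log|f_2(q)|\ge M_{f_2}(p,1/4)-B_0$. As $x\mapsto\log(1+e^{2x}/\epsilon^2)$ is increasing with slope at most $2$, we get $u(q)\le2B_0$. Hence the mean of $u$ over $B(q,3/16)$ is at most $2B_0$. This ball contains $B(p,1/8)$ and lies in $B(p,1/4)$. With a fixed smooth cutoff $\tilde\eta\ge0$, equal to $1$ on $B(p,1/9)$ and supported in $B(p,1/8)$, we conclude that
\[
\int_{B(p,1/9)}\Delta u_2\le\int\tilde\eta\,\Delta u_2=-\int u\,\Delta\tilde\eta\le C\int_{B(p,1/8)}u\le CB_0 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:radii}
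Every $p\in B(0,1/4)$ has
\begin{enumerate}
\item[(a)] an admissible radius $r\ge1/20$ with $m(p,r)\le CB_0H_0$;
\item[(b)] an admissible radius $r\le1/50$ with $m(p,r)\le CB_0H_0/H_1$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:adm} with $\rho=1/20$ and with $\rho=3e^{-H_1/2}$, and then Proposition~\ref{prop:sheets}. In the second case $r\le6e^{-H_1/2}\le e^{-H_1/4}<1/50$, because $H_1\ge16$.
\end{proof}

\section{Schwarz' Lemma and Distances to the Zeros}\label{sec:lower}

Here and in the next section we use the simplest case of Jensen's formula,
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_0^{2\pi}\log|z+e^{i\theta}w|\,d\theta=\log\max(|z|,|w|).
\end{equation}

\begin{prop}\label{prop:lower}
Let $r$ be admissible at $p$ and let $m=m(p,r)$. There are zeros $a_1,\dots,a_m\in B(p,r)$ of $F$, not necessarily distinct, such that
\begin{equation}\label{eq:lower}
|F(v)|\ge\epsilon\prod_{j=1}^m\frac{|v-a_j|}{4r}\qquad\text{for all }v\in B(p,r).
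\end{equation}
\end{prop}

\begin{proof}
Take $y_k\in V\setminus E$ with $y_k\to0$. After passing to a subsequence, the $m$ preimages of $y_k$ in $U$ converge to points $a_1,\dots,a_m$. These are zeros of $F$, so they lie in the open ball $B(p,r)$.

Each factor in \eqref{eq:lower} is less than $1$, so the inequality holds for $v\notin U$. Since $F$ is open on $U$, by continuity it suffices to treat $v\in U$ with $F(v)\notin E$. Fix such a $v$ and an angle $\theta$. Let $\ell_\theta(z,w)=z+e^{i\theta}w$ and define
\[
N(y)=\prod_{x\in U,\ F(x)=y}\frac{\ell_\theta(v-x)}{2\sqrt2\,r},\qquad y\in V\setminus E .
\]
This function is analytic by (i), and $|N|\le1$ because $|v-x|<2r$. By Riemann's removable singularity theorem it extends analytically to $V$. It vanishes at $y=F(v)$, since $x=v$ is then one of the preimages. Schwarz' lemma, on a complex line through $0$ and $F(v)$, gives $|N(0)|\le|F(v)|/\epsilon$. As $N(0)=\lim N(y_k)$, this says that
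\[
\prod_{j=1}^m\frac{|\ell_\theta(v-a_j)|}{2\sqrt2\,r}\le\frac{|F(v)|}{\epsilon}.
\]
Take logarithms and average over $\theta$. By \eqref{eq:mean} the mean of $\log|\ell_\theta(v-a_j)|$ is at least $\log(|v-a_j|/\sqrt2)$, and \eqref{eq:lower} follows.
\end{proof}

\section{Bernstein Exponent and Valency}

\begin{lemma}\label{lem:val}
Let $g$ be analytic and non-constant on a disk containing $\overline{\cD(z_0,2R)}$, and let $\lambda=\sup_{\cD(z_0,R/4)}|g|$. If $g$ takes each value of modulus $\lambda$ at no more than $n$ points of $\cD(z_0,2R)$, then $B_g(1/4;z_0,R)\le7n$.
\end{lemma}

\begin{proof}
We may assume $z_0=0$ and $R=1$. For all but finitely many $\theta$, the zeros of $g+\lambda e^{i\theta}$ in $\cD(0,2)$ are simple. For such $\theta$, Jensen's formula shows that the mean of $\log|g+\lambda e^{i\theta}|$ over $|z|=2$ exceeds its mean over $|z|=1/4$ by at most $n\log8$. Average over $\theta$ and use \eqref{eq:mean}. Since $|g|\le\lambda$ on $|z|=1/4$, we obtain
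\[
\frac1{2\pi}\int_0^{2\pi}\log^+\frac{|g(2e^{it})|}{\lambda}\,dt\le n\log8 .
\]
The function $\log^+|g/\lambda|$ is nonnegative and subharmonic, and the Poisson kernel of $\cD(0,2)$ is at most $3$ at points of $\cD(0,1)$. Hence $\log|g/\lambda|\le3n\log8\le7n$ on $\cD(0,1)$.
\end{proof}

\section{Proofs of Theorems A, B, C}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $S$ be the set of zeros of $F$ in $B(0,1/4+1/50)$. This ball is covered by an absolute number of balls $B(p,1/20)$ with $p\in B(0,1/4)$. So $\#S\le CB_0H_0$, by Corollary~\ref{cor:radii}(a) and (ii).

Suppose that $p\in B(0,1/4)$ lies in none of the balls $B(a,e^{-H})$, $a\in S$. Take $r$ from Corollary~\ref{cor:radii}(b) and apply \eqref{eq:lower} at $v=p$. The points $a_j$ belong to $S$ and $4r<1$, so
\[
|F(p)|\ge\exp(-H_0-mH)\ge\exp(-H_0-CHB_0H_0/H_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
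(1) Take $r$ from Corollary~\ref{cor:radii}(b) with $p=v_0$, and let $s=\min(r,R/4)$. For each $0<t<s$ the sphere $|v-v_0|=t$ contains a point $v_t\in\cZ$. Otherwise $1/f_2$ would extend analytically to $B(v_0,t)$ by Hartogs' theorem, contradicting $f_2(v_0)=0$.

Put $t_j=|a_j-v_0|$. Since $|f_1(v_t)|=|F(v_t)|$ and $|v_t-a_j|\ge|t-t_j|$, inequality \eqref{eq:lower} gives
\[
M_{f_1}(\cZ,v_0,R/4)\ge-H_0+\sum_{j=1}^m\log\frac{|t-t_j|}{4r},\qquad 0<t<s .
\]
The mean of $\log|t-t_j|$ over $0<t<s$ is smallest when $t_j=s/2$, and then equals $\log(s/(2e))$. Also $r/s\le R^{-1}$ and $8e\le R^{-3}$. Averaging over $t$ therefore yields
\[
M_{f_1}(\cZ,v_0,R/4)\ge-H_0-m\log(8er/s)\ge-H_0-4m\log R^{-1}.
\]
As $M_{f_1}(\cZ,v_0,R)\le0$ and $m\le CB_0H_0/H_1$, part (1) follows.

(2) Consider all injective analytic maps $\psi:\cD(0,3)\to\reg\cZ$ whose range has diameter less than $1/20$. Their restrictions $\phi$ to $\cD(0,1)$ form an atlas of $\reg\cZ$ that depends only on $\cZ$. Note that $\cD(z_0,R)\subset\cD(0,1)$ implies $\overline{\cD(z_0,2R)}\subset\cD(0,3)$.

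Suppose that the range of $\phi$ contains a point $p\in B(0,1/8)$, and take $r$ from Corollary~\ref{cor:radii}(a). Then the range of $\psi$ lies in $B(p,r)$. Let $g=f_1\circ\psi$, which we may assume non-constant, and let $\lambda=\sup_{\cD(z_0,R/4)}|g|$. If $\lambda\ge\epsilon$, then $B_g(1/4;z_0,R)\le H_0$ because $|g|\le1$. If $\lambda<\epsilon$ and $|c|=\lambda$, then $\psi$ maps the solutions of $g=c$ injectively to preimages under $F$ of $(c,0)\in V$. By (ii) there are at most $m$ solutions, and Lemma~\ref{lem:val} gives
\[
B_g(1/4;z_0,R)\le7m\le CB_0H_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\psi$ and $g=f_1\circ\psi$ be as above, with $g$ non-constant. Some irreducible factor $Q$ of $f_2$ vanishes on the range of $\psi$. For no $c\in\C$ does $Q$ divide $f_1-c$, since this would force $g\equiv c$. By B\'ezout's theorem for plane curves, the system $Q=f_1-c=0$ has at most $\deg Q\deg f_1$ solutions. So Lemma~\ref{lem:val} applies with $n=\deg f_1\deg f_2$.
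\end{proof}

\begin{remark}\label{rem:dim}
Theorem~\ref{thm:C} holds for maps $F=(f_1,\dots,f_n)$ on the unit ball of $\C^n$, with $B_0H_0$ replaced by $B_0H_0^{n-1}$, provided that the constants and the lower bound for $H_1$ may depend on $n$. The proof needs two changes.

In Proposition~\ref{prop:sheets} one integrates $dd^cu_1\wedge\dots\wedge dd^cu_n$, and the constant $1/9$ in \eqref{eq:mass} becomes $(n+1)^{-n}$. After the integration by parts in \eqref{eq:parts}, $n-2$ more remove $u_2,\dots,u_{n-1}$ at the cost of a factor $CH_0$ each. For these one uses cutoffs on nested balls between $B(p,1/10)$ and $B(p,1/9)$. The remaining integral, that of $\Delta u_n$, is bounded as before.

In Proposition~\ref{prop:lower} one replaces $\ell_\theta$ by $\langle\,\cdot\,,\xi\rangle$ and averages over unit vectors $\xi$. By unitary invariance the mean of $\log|\langle x,\xi\rangle|$ is $\log|x|-c_n$. So \eqref{eq:lower} holds with $C_nr$ in place of $4r$, and $C_nr<1$ for the radius of Corollary~\ref{cor:radii}(b) once $H_1$ is large.
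\end{remark}

\end{document}
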